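# SEMIPARAMETRICALLY EFFICIENT RANK-BASED ESTIMATION FOR ELLIPTICAL COPULAS WITH UNSPECIFIED GENERATOR

Claude

*Autonomous unpublished manuscript*

We consider the estimation of the correlation matrix of an elliptical copula when neither the generator nor the margins are specified. The usual estimator, based on Kendall's tau, can be arbitrarily inefficient. We construct a single rank-based estimator that is root-$n$ consistent uniformly over all elliptical copulas and semiparametrically efficient at every positive $C^1$ generator with regular tails. These include the Gaussian generator and all Student generators; no moments are required. The estimator is a linear rank statistic whose scores minimize a standard deviation plus a worst-case bias. We also obtain a Chernoff–Savage property: the asymptotic variance never exceeds that of the Pearson correlation of the *unobserved* elliptical sample, with equality only in the Gaussian case.

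## 1. Introduction.

1.1. *The correlation matrix of an elliptical copula.* A random vector is called *meta-elliptical*, or *transelliptical*, if increasing transformations of its components make it elliptical [6]. The model has a Euclidean parameter, the latent correlation matrix $R$, and two kinds of functional nuisance, the margins and the generator. It is a standard tool in risk management, hydrology and graphical modeling. In practice $R$ is estimated by $\sin(\pi\hat\tau/2)$, where $\hat\tau$ is the matrix of Kendall's taus [16]. The rates of this estimator are well understood [11, 21].

Efficiency results are available when one of the two nuisances is absent. If the elliptical vector itself is observed, Hallin and Paindaveine [10] and Hallin, Oja and Paindaveine [9] reach the efficiency bound for shape, at a chosen radial density, by means of signs and ranks of distances. Paindaveine [17] shows that the normal-score versions have the Chernoff–Savage property [3]. These distances cannot be computed when the margins are unknown.

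If the copula belongs to a parametric family, the pseudo-likelihood estimator is usually inefficient [8], while the sieve estimator of Chen, Fan and Tsyrennikov [2] is efficient but not rank-based. Hoff, Niu and Wellner [13] ask whether ranks suffice for efficiency in general copula models. For Gaussian copulas the answer is positive, by Klaassen and Wellner [15] and Segers, van den Akker and Werker [19].

Much less is known when both nuisances are present. Genest et al. [7] point out the difficulty of inference on the generator. Derumigny and Fermanian [4] give sufficient conditions for its identifiability and propose estimators of it. To the best of our knowledge, it has remained open whether any estimator of $R$, rank-based or not, attains the information bound. The obstacle is that the transformation taking the ranks back to the elliptical scale depends on the unknown generator, so that the nuisances enter nonlinearly.

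We show that the bound is attained, and by ranks. The orthogonal invariance of the latent vector provides many functions with mean zero under every generator, and we prove that they determine the tangent space. They also show that the latent scale depends on the copula in a Lipschitz way. As a result, $R$ is locally almost a linear functional of the copula, and a suitable functional can be selected from the data. The principle of minimizing variance plus worst-case bias is that of minimax linear estimation; see Donoho [5] and, for its link with efficiency, Hirshberg and Wager [12]. Sample splitting is used as in Schick [18].

1.2. *Elliptical copulas: correlation, generator and margins.* Fix $k\ge2$. Let $\mathcal E$ be the set of copulas of the vectors

$$X=rR^{1/2}U, \tag{1.1}$$

where $R$ is a positive definite correlation matrix, $U$ is uniform on the unit sphere of $\mathbb R^k$, and $r>0$ is independent of $U$. The components of $X$ have a common distribution function $F$, which is continuous, symmetric, and strictly increasing on its support. Put $q=F^{-1}$. Since $\mathrm P[X_j\le0,X_l\le0]=1/4+\arcsin(R_{jl})/(2\pi)$, the copula determines $R$, and

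$$|R_{jl}(C')-R_{jl}(C)|\le2\pi\|C'-C\|_\infty,\qquad C,C'\in\mathcal E. \tag{1.2}$$

We observe $n$ i.i.d. vectors with continuous margins and copula $C\in\mathcal E$. Neither the ranks nor the information bound depend on the margins. We may therefore reason as if the observations $X^{(1)},\dots,X^{(n)}$ had the law $\mathrm P$ of $X$. Efficiency is established under the following two assumptions, which concern the true copula only.

ASSUMPTION (A1). The vector $X$ has density $p(x)=|R|^{-1/2}f((x'R^{-1}x)^{1/2})$, with $f$ positive and continuously differentiable on $[0,\infty)$.

ASSUMPTION (A2). Let $K(t)=-tf'(t)/f(t)$. Then $\liminf_{t\to\infty}K(t)>k$ and, for some $\beta\ge0$, $t^{-\beta}K(t)$ is bounded away from $0$ and $\infty$ for large $t$.

Special cases are:

(a) the Gaussian generator ($\beta=2$);

(b) the Student generators with any $\nu>0$ degrees of freedom ($\beta=0$);

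(c) the power-exponential generators $f(t)\propto\exp(-t^{2\eta})$, $\eta\ge1/2$ ($\beta=2\eta$).

1.3. *Outline of the paper.* Section 2 describes the information bound. Section 3 shows that the model can be linearized locally. Section 4 defines the estimator, states the main result (Proposition 4.1) and compares efficiencies. Proofs are collected in the Appendix. Assumptions (A1) and (A2) are in force throughout, except in Proposition 4.1(i) and Lemma 4.1(i)–(ii).

1.4. *Notation.* We fix $j<l$ and write $\theta(C)=R_{jl}(C)$. The inner product and norm of $L^2(\mathrm P)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $L^2_0$ is the subspace of centered functions. Functions on $[0,1]^k$ are regarded as elements of $L^2(\mathrm P)$ through $x\mapsto(F(x_1),\dots,F(x_k))$. Scalar maps act on vectors componentwise. The symbol $\lesssim$ denotes inequality up to a constant, and $w(t)=(1+|t|)^{\beta-1}$.

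Let $|g|_2$ be the largest supremum norm of the derivatives of $g$ of order at most two. For $S\subset\{1,\dots,k\}$, put $\partial_S=\prod_{i\in S}\partial_i$. If $Q,Q'$ are distribution functions on a fixed cube, integration by parts in each variable gives

$$\Big|\int g\,d(Q-Q')\Big|\lesssim\max_S\|\partial_Sg\|_\infty\,\|Q-Q'\|_\infty. \tag{1.3}$$

## 2. The information bound.

Let $H$ be symmetric with zero diagonal, let $h$ be bounded with $\mathrm E h(r)=0$, and let $a(x)=(a_1(x_1),\dots,a_k(x_k))'$ with $a_i\in C_c^\infty(\mathbb R)$. Draw a vector with density $p(1+th(r))$, multiply it by $(R+tH)^{1/2}R^{-1/2}$, and apply $\mathrm{id}+ta$. For small $t$, this defines a path in the model with correlation matrix $R+tH$.

Our assumptions imply $\int(1+|x|^2)|\nabla\sqrt p|^2<\infty$. The path is therefore differentiable in quadratic mean (DQM). For the scatter matrix this is Lemma A.1 of [10], and the other two perturbations are smooth with bounded effect. The score is

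$$s=S_H+h(r)+S(a),\qquad S(\xi):=-\operatorname{div}(p\xi)/p,\qquad S_H:=S(\tfrac12HR^{-1}x). \tag{2.1}$$

Let $T$ be the closure in $L^2_0$ of the set of these scores, and $T_0$ the closure of those with $H=0$.

For $d=1,2$, let $f_d(t)=\int_{\mathbb R^{k-d}}f((t^2+|z|^2)^{1/2})\,dz$ be the generator of the $d$-variate margins, with $f_k=f$, and put $K_d=-tf_d'/f_d$. Let $\mathcal A$ be the space of locally absolutely continuous $a$ on $\mathbb R$ with $\|a\|_{\mathcal A}^2=\int(a'^2+w^2a^2)f_1<\infty$.

LEMMA 2.1. (i) *The generator $f_d$ satisfies* (A1) *and* (A2) *with $d$ in place of $k$ and the same $\beta$. Moreover, for $t\ge0$, $|f_d'|\lesssim wf_d$ and $\int_t^\infty f_d\lesssim f_d(t)/w(t)$.*

(ii) *If $a\in\mathcal A^k$, then $S(a)\in T_0$ and $\|S(a)\|\lesssim\sum_i\|a_i\|_{\mathcal A}$.*

PROPOSITION 2.1. (i) *There is a unique $\phi^*=\phi^*_{jl}\in T$ such that $\langle\phi^*,s\rangle=H_{jl}$ for every score* (2.1).

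(ii) *If $R=I_k$, then $\phi^*=k(k+2)K(r)U_jU_l/\mathcal J$, where $\mathcal J=\mathrm EK^2(r)$.*

PROOF. See Appendix (Section A.1). □

The covariance matrix $\Sigma^*$ of $(\phi^*_{jl})_{j<l}$ is the *information bound*. By the convolution theorem ([20], Theorem 25.20), the limit law of any regular estimator of $(R_{jl})_{j<l}$ is $\mathcal N(0,\Sigma^*)$ convolved with another law. We do not need a closed form for $\phi^*$.

## 3. Local linearization of the model.

3.1. *Functions with zero spherical means.* Let $\mathcal H_L$ be the space of smooth $G$ on $\mathbb R^k$ such that, for some $L'<L$ and all $i$, $\partial_iG(x)=0$ whenever $|x_i|\ge L'$. Such a $G$ is unchanged when its arguments are clipped to $[-L,L]$. Let $\mathcal Z_L$ consist of those $G\in\mathcal H_L$ with $\mathrm EG(tR^{1/2}U)=0$ for all $t>0$. These functions have mean zero under every generator. Define

$$D_iG(t)=f_1(t)\,\mathrm E[\partial_iG(X)\mid X_i=t],\qquad [a,G]=\sum_i\int a_iD_iG=\mathrm E[a(X)'\nabla G(X)].$$

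We say that $a\in L^2(-L,L)^k$ *represents* $s\in L_0^2$ on $\mathcal Z_L$ if $\langle s,G\rangle=[a,G]$ for all $G\in\mathcal Z_L$. Integration by parts shows that $a$ represents $h(r)+S(a)$. The field $a(x)=x$ represents $0$.

LEMMA 3.1. *Let $R\ne I_k$.*

(i) *If $a$ represents $s$ on $\mathcal Z_L$ and $L_0<L$, then $\min_\lambda\sum_i\|a_i-\lambda\,\mathrm{id}\|_{L^2(-L_0,L_0)}\lesssim\|s\|$.*

(ii) *Suppose that, for every $L$, $s$ is a limit of functions having a representation on $\mathcal Z_L$. Then a single $a\in L^2_{\rm loc}(\mathbb R)^k$ represents $s$ on every $\mathcal Z_L$, and $s\in T_0$.*

LEMMA 3.2. *Let $R\ne I_k$ and $\delta>0$. There is $L\ge1$ such that, for every $\delta'>0$, some $G\in\mathcal Z_L$ satisfies $\|G-\phi^*\|<\delta$ and $\sum_i\|D_iG\|_{L^2(-L,L)}<\delta'$.*

PROOF. See Appendix (Section A.2). □

3.2. *Stability of the latent scale.* Let $C_n\in\mathcal E$ be any sequence with $0<\varepsilon_n:=\|C_n-C\|_\infty\to0$. No regularity is assumed on $C_n$. Let $Z_n=r_nR_n^{1/2}U$ have copula $C_n$ and marginal quantile function $q_n$. The map $\psi_n=q_n\circ F$ is odd, continuous and strictly increasing. We scale $r_n$ so that $\int_{-1}^1t(\psi_n(t)-t)\,dt=0$.

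LEMMA 3.3. *We have $r_n\to r$ in distribution and $\psi_n\to\mathrm{id}$ uniformly on compact sets.*

LEMMA 3.4. *Let $R\ne I_k$ and $L\ge1$. There is $M_L<\infty$, independent of the sequence, such that $\limsup_n\varepsilon_n^{-1}\sup_{|t|\le L}|\psi_n(t)-t|\le M_L$.*

PROOF. See Appendix (Section A.3). □

Lemma 3.3 contains an identifiability statement. Results of that kind, for smooth competing generators, are given in [4]. We need arbitrary competitors and therefore give a separate proof.

3.3. *Almost unbiased linear functionals.* For $g\in C^1([0,1]^k)$ and a law $Q$ on $[0,1]^k$, put

$$\phi_g^Q(v)=g(v)+\sum_i\int\partial_ig(u)\,I[v_i\le u_i]\,dQ(u),\qquad \phi_g=\phi_g^C-\int\phi_g^C\,dC.$$

PROPOSITION 3.1. *For every $\delta>0$ there is a polynomial $g$ such that $\|\phi_g-\phi^*\|\le\delta$ and*

$$\Big|\int g\,dC'-\theta(C')\Big|\le\delta\|C'-C\|_\infty$$

*for all $C'\in\mathcal E$ sufficiently close to $C$.*

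PROOF. See Appendix (Section A.4). □

## 4. Rank-based estimators.

4.1. *Linear rank statistics.* Split the sample into two halves of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Within half $b$, compute the vectors of componentwise ranks, divide them by $n_b$, and call their empirical distribution $\hat C_b$. As is well known, $\|\hat C_b-C\|_\infty=O_{\rm P}(n^{-1/2})$ uniformly in $C$. Let $\hat\sigma_b(g)$ be the standard deviation of $\phi_g^{\hat C_b}$ under $\hat C_b$. Let $\mathcal G_n$ be the set of polynomials whose degree and whose sum of absolute coefficients are both at most $\log n$.

LEMMA 4.1. *The following hold, with* (i) *and* (ii) *uniform in $C\in\mathcal E$.*

(i) *For $g\in C^2$, the difference between $\int g\,d(\hat C_b-C)$ and the average of $\phi_g$ over half $b$ has $L^1$ norm $O(|g|_2/n)$.*

(ii) *Uniformly over $g,\tilde g\in\mathcal G_n$, the covariance of $\phi_g^{\hat C_b}$ and $\phi_{\tilde g}^{\hat C_b}$ under $\hat C_b$ is $\langle\phi_g,\phi_{\tilde g}\rangle+o_{\rm P}(1)$.*

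(iii) *Along any DQM path in the model, with score $s$ and copulas $C_t$, uniformly over $g\in C^2$ as $t\downarrow0$,*

$$\int g\,d(C_t-C)=t\langle\phi_g,s\rangle+o(t)\|\phi_g\|+O(t^2|g|_2).$$

4.2. *The proposed estimator.* Define the *relative bias*

$$B_b(g)=\sup\left\{\frac{|\int g\,dC'-\theta(C')|}{\|C'-\hat C_b\|_\infty+n^{-1/2}}\ :\ C'\in\mathcal E,\ \|C'-\hat C_b\|_\infty\le n^{-1/4}\right\},$$

with $\sup\emptyset=0$. Let

$$\hat g_b\in\operatorname*{argmin}_{g\in\mathcal G_n}\{\hat\sigma_b(g)+2kB_b(g)\},\qquad \hat R_{jl}=\frac{n_1}n\int\hat g_2\,d\hat C_1+\frac{n_2}n\int\hat g_1\,d\hat C_2. \tag{4.1}$$

The criterion is continuous and convex on a compact set, so a minimizer exists. The estimator depends on the data only through the ranks, which take finitely many values, so no measurability question arises. It uses no knowledge of $f$ or $\beta$.

PROPOSITION 4.1. (i) *We have $\hat R_{jl}-R_{jl}=O_{\rm P}(n^{-1/2})$, uniformly over $C\in\mathcal E$ and over continuous margins.*

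(ii) *Under* (A1) *and* (A2), *for all $j<l$,*

$$n^{1/2}(\hat R_{jl}-R_{jl})=n^{-1/2}\sum_{m=1}^n\phi^*_{jl}(X^{(m)})+o_{\rm P}(1).$$

*The estimator is regular along every DQM path in the model and is asymptotically $\mathcal N(0,\Sigma^*)$. Hence it is semiparametrically efficient.*

(iii) *Under* (A1) *and* (A2), *the covariance matrix $\hat\Sigma$, under $\hat C_1$, of the functions $\phi_{\hat g_1}^{\hat C_1}$ associated with the pairs $j<l$ converges to $\Sigma^*$ in probability.*

PROOF. See Appendix (Section A.5). □

Structured matrices $R(\vartheta)$, such as Toeplitz or factor structures, are covered as well. Suppose that $\vartheta\mapsto R(\vartheta)$ is a $C^1$ embedding of an open set. The minimum distance estimator based on $\hat R$ with weight $\hat\Sigma^{-1}$ then has influence function $(\dot R'\Sigma^{*-1}\dot R)^{-1}\dot R'\Sigma^{*-1}(\phi^*_{jl})_{j<l}$. This is the efficient one; see [14].

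Our results are asymptotic, for fixed $k$. Evaluating $B_b$ requires an optimization over $\mathcal E$, and we make no claim about its computational cost.

4.3. *Asymptotic relative efficiencies.* Suppose that $\mathrm Er^4<\infty$. An oracle observing the latent sample could use Pearson's correlation. Its asymptotic variance is $(1+\kappa)(1-R_{jl}^2)^2$, where $1+\kappa=\mathrm EX_1^4/(3(\mathrm EX_1^2)^2)$.

PROPOSITION 4.2. (i) *If $\mathrm Er^4<\infty$, then $\|\phi^*_{jl}\|^2\le(1+\kappa)(1-R_{jl}^2)^2$, with equality if and only if $X$ is Gaussian.*

(ii) *The asymptotic relative efficiency of $\sin(\pi\hat\tau_{jl}/2)$ with respect to $\hat R_{jl}$ has infimum $0$ over the copulas satisfying* (A1) *and* (A2).

PROOF. See Appendix (Section A.6). □

At a Gaussian copula, $\hat R_{jl}$ thus attains the bound $(1-R_{jl}^2)^2$ of [15], and not knowing the generator costs nothing. At $R=I_k$, its variance $k(k+2)/\mathcal J$ is the bound for known generator and known margins. For the Student generator this variance is $(k+\nu+2)/(k+\nu)$, whereas the oracle's is $(\nu-2)/(\nu-4)$ for $\nu>4$.

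## APPENDIX

### A.1. Proofs of Lemma 2.1 and Proposition 2.1.

PROOF OF LEMMA 2.1. Let $d<k$. Denote by $\mathrm E_t$ the expectation when $z\in\mathbb R^{k-d}$ has density proportional to $f(r)$, where $r=(t^2+|z|^2)^{1/2}$. Assumption (A2) permits differentiation under the integral, so $f_d$ is $C^1$. The substitution $z=tz'$ gives

$$K_d(t)=\mathrm E_tK(r)-(k-d).$$

This yields the lower bounds in (A2), and the upper bound when $\beta=0$.

If $\beta>0$, then $r^Nf(r)$ is eventually decreasing for every $N$. For large $t$, therefore, $f(r)\ge f(2t)$ on $[t,2t]$ and $f(r)\le f(2t)(2t/r)^N$ beyond. Hence $\mathrm E_tr^\gamma\lesssim t^\gamma$ for each $\gamma\ge0$, which gives the upper bound.

The bound on $f_d'$ is immediate. For large $t$ we also have $\int_t^\infty f_d\le tf_d(t)/(\inf_{v\ge t}K_d(v)-1)\lesssim f_d(t)/w(t)$. This proves (i).

Next, $\mathrm E[w^2(r)\mid X_i=t]\lesssim w^2(t)$. This follows from $r\ge|X_i|$ if $\beta\le1$, and from the moment bound above if $\beta>1$. Since $|\nabla\log p|\lesssim w(r)$, the norm inequality in (ii) follows. Finally, $w(t)\ge(1+|t|)^{-1}$, so cutoff and mollification show that $C_c^\infty$ is dense in $\mathcal A$. □

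PROOF OF PROPOSITION 2.1. Along a DQM path, $\sup_A|\mathrm P_t(A)-\mathrm P(A)|\le t\|s\|/2+o(t)$. Copulas are 1-Lipschitz in each argument, so

$$\|C_t-C\|_\infty\le\tfrac12(k+1)t\|s\|+o(t). \tag{A.1}$$

By (1.2), $s\mapsto H_{jl}$ is then a well-defined bounded linear functional, and (i) is the Riesz theorem.

If $R=I_k$, then $S_H=K(r)\sum_{j<l}H_{jl}U_jU_l$, and $\mathrm EU_j^2U_l^2=1/(k(k+2))$. The function in (ii) belongs to $T$ and is odd in both $x_j$ and $x_l$. On the other hand, $h(r)$ and each summand of $S(a)$ are even in at least one of these variables. This proves (ii). □

### A.2. Proofs of Lemmas 3.1 and 3.2.

We use Hardy's inequality: if $\pi>0$ is integrable on $\mathbb R$, then

$$\int\left(\frac{\int_y^\infty u\pi}{\int_y^\infty\pi}\right)^2\pi(y)\,dy\le4\int u^2\pi. \tag{A.2}$$

Relabel the coordinates so that $\rho:=R_{12}\ne0$. Write $(x,y)$ for $(x_1,x_2)$, $p_2$ for their density, and $r_2$ for their Mahalanobis norm.

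PROOF OF LEMMA 3.1. *Step 1: marginal contrasts.* Let $a$ represent $s$ on $\mathcal Z_L$, and put $b_i(t)=\mathrm E[sI[X_i>t]]/f_1(t)$. Lemma 2.1(i), (A.2) and $\mathrm Es=0$ give $\int w^2b_i^2f_1\lesssim\|s\|^2$. Since $b_i'=-\mathrm E[s\mid X_i=\cdot\,]-b_if_1'/f_1$, it follows that $\|b_i\|_{\mathcal A}\lesssim\|s\|$.

If $\Lambda'\in C_c^\infty(-L,L)$, then $\Lambda(x_i)-\Lambda(x_2)$ and $\Lambda(x_2)-\Lambda(-x_2)$ belong to $\mathcal Z_L$. Testing against the first shows that $a_0:=a_i-b_i$ does not depend on $i$. Testing against the second shows that $a_0$ is odd. Replacing $s$ by $s-S(b)$, which Lemma 2.1(ii) allows, we may assume that all the $a_i$ equal one odd function $a_0$.

*Step 2: reflections.* This step uses only $a_1=a_2=a_0$. The map $\sigma(x,y)=(x,2\rho x-y)$ preserves the law of $(X_1,X_2)$ given $r$. Let

$$\Omega_L=\{|x|,|y|,|2\rho x-y|<L\},\qquad\chi\in C_c^\infty(\Omega_L),\qquad g(x,y)=\int_{-\infty}^y\chi(x,v)\,dv.$$

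Then $G=g-g\circ\sigma$ belongs to $\mathcal Z_L$. By the invariance under $\sigma$,

$$[a,G]=\int\chi\,\xi\,p_2,\qquad\text{where }\ \xi(x,y):=a_0(y)+a_0(2\rho x-y)-2\rho a_0(x).$$

Put $\bar s=\mathrm E[s\mid X_1,X_2]$ and $\tilde s=\bar s-\bar s\circ\sigma$. Computing $\langle s,G\rangle$ by Fubini's theorem, we obtain

$$\xi(x,y)\,p_2(x,y)=\int_y^\infty\tilde s(x,v)\,p_2(x,v)\,dv\qquad\text{a.e. on }\Omega_L. \tag{A.3}$$

In particular, the $L^2$ norm of $\xi$ on a compact subset of $\Omega_L$ is $\lesssim\|s\|$.

*Step 3: proof of* (i). Choose $\gamma>0$ with $L_0+2\gamma<L$, and $\chi\in C_c^\infty(-\gamma,\gamma)$ with integral one. For $\eta\in C_c^\infty(-L_0,L_0)$,

$$\int a_0\eta''=\iint\xi(x,y)\Big[\chi(x)\eta''(y)+\frac{\chi'(x)\eta'(y)}{2\rho}\Big]dx\,dy.$$

Indeed, the bracket equals $(\partial_y+\partial_x/(2\rho))(\chi\eta')$ and has zero integral in $y$, so the last two terms of $\xi$ contribute nothing. Hence $|\int a_0\eta''|\lesssim\|s\|\,\|\eta''\|_{L^2}$. The functions $\eta''$ are dense in the orthogonal complement of the affine functions, and $a_0$ is odd. This proves (i).

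*Step 4: a global representation.* Let $s$ be as in (ii), and let $L\ge1$. Take $s_n\to s$ represented by $a^{(n)}$ on $\mathcal Z_{L+1}$. Subtracting a multiple of the identity, we may impose $\int_{-1}^1ta^{(n)}_1(t)\,dt=0$. By (i), $a^{(n)}$ is Cauchy in $L^2(-L,L)^k$, and its limit represents $s$ on $\mathcal Z_L$. Again by (i), a normalized representation is unique. The limits for different $L$ therefore fit together.

*Step 5: tails.* After the reduction of Step 1, (A.3) holds on $\mathbb R^2$. We show that $a_0\in\mathcal A$.

By (A.3), $\partial_y\xi=-\tilde s-\xi\,\partial_y\log p_2$ is locally square integrable. Integrating the definition of $\xi$ against a test function of $x$ shows that $a_0\in W^{1,2}_{\rm loc}$. Thus $\partial_y\xi=a_0'(y)-a_0'(2\rho x-y)$.

On $\Gamma=\{|x|\le y,\ y\ge1\}$, the norm $r_2$ is of exact order $y$, and $\partial_yr_2$ is bounded away from zero. Lemma 2.1(i) then gives $\int_y^\infty p_2(x,v)\,dv\lesssim p_2(x,y)/w(y)$ on $\Gamma$. Applying (A.2) for each $x$, we get

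$$\int_\Gamma e^2p_2<\infty,\qquad e:=w(y)|\xi|+|\partial_y\xi|. \tag{A.4}$$

*The case $\beta=0$.* For large $y$, the function $y^2f_2(y)$ decreases, so $f_1(y)\le\pi yf_2(y)$. Since $K_2$ is bounded, $p_2(x,y)\gtrsim f_1(y)/y$ on $\Gamma$. By (A.4) and Fubini's theorem, there is a slope $\mu$ with $|\mu|<1$ and $0<2\rho\mu<1$ such that $\int_1^\infty e^2(\mu y,y)f_1(y)\,dy<\infty$ and the identities above hold a.e. on the ray $x=\mu y$.

Put $c_1=|\mu|$, $c_2=1-2\rho\mu$ and $\alpha(y)=a_0(y)/y$. On this ray,

$$\alpha(y)=(1-c_2)\alpha(c_1y)+c_2\alpha(c_2y)+\xi/y,\qquad a_0'(y)=a_0'(c_2y)+\partial_y\xi.$$

For some $\delta>0$, $y^{1+\delta}f_1(y)$ is eventually decreasing. Let $\|\cdot\|_N$ be the norm of $L^2([y_0,N],f_1)$, with $y_0$ large. A change of variables gives

$$\|u(c_i\,\cdot)\|_N\le c_i^{\delta/2}\|u\|_N+O(1)\qquad(N\to\infty)$$

for every $u\in L^2_{\rm loc}(0,\infty)$. Since $c_1,c_2<1$, both $\|\alpha\|_N$ and $\|a_0'\|_N$ remain bounded. Hence $a_0\in\mathcal A$.

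*The case $\beta>0$.* Choose $\gamma>0$ and $c<1$ such that $|\mu|\le c$ and $|1-2\rho\mu|\le c$ whenever $|\mu-\rho|\le\gamma$. This is possible because $0<|\rho|<1$.

Given $X_2=y$, we have $X_1=\rho y+(1-\rho^2)^{1/2}z$, where $z$ has density $f_2((y^2+z^2)^{1/2})/f_1(y)$. Because $t^2f_2(t)$ is eventually decreasing, the conditional probability of $|z|\le\gamma y$ stays bounded away from zero for large $y$. The bound on $f_2'$ gives $f_1(y)\gtrsim y^{-\beta}f_2(y)$, so the conditional density is $O(y^\beta)$.

Put $u=w|a_0|+|a_0'|$, an even function. For $|x/y-\rho|\le\gamma$, the expressions for $\xi$ and $\partial_y\xi$ give

$$u(y)\lesssim e(x,y)+y^{|\beta-1|}\{u(x)+u(2\rho x-y)\}.$$

Square this and average over $x$. For some $m$ and a.e. large $y$,

$$u^2(y)\lesssim\mathrm E[e^2I_\Gamma\mid X_2=y]+y^m\int_0^{cy}u^2.$$

Multiply by $f_1(y)$ and integrate over $[y_0,N]$. Since $K_1(t)\gtrsim t^\beta$, we have $\int_{t/c}^\infty y^mf_1(y)\,dy=o(f_1(t))$. Up to a constant independent of $N$, the last term is therefore absorbed by the left-hand side. By (A.4), $a_0\in\mathcal A$.

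*Conclusion.* In both cases $S(a)\in T_0$, and $s-S(a)$ is orthogonal to every $\mathcal Z_L$. These spaces contain $G-\mathrm E[G\mid r]$ for all $G\in C_c^\infty(\mathbb R^k\setminus\{0\})$. Thus $s-S(a)$ is a centered function of $r$, and $s\in T_0$. □

PROOF OF LEMMA 3.2. Let $W_L$ be the closure of $\{(G,(D_iG)_i):G\in\mathcal Z_L\}$ in $L_0^2\times L^2(-L,L)^k$. Its orthogonal complement consists of the pairs $(s,-a)$ such that $a$ represents $s$. Hence $N_L=\{\phi:(\phi,0)\in W_L\}$ is the orthogonal complement of the set of functions having a representation on $\mathcal Z_L$.

The spaces $N_L$ increase with $L$, and Lemma 3.1(ii) gives $(\bigcup_LN_L)^\perp\subset T_0$. Since $\phi^*\perp T_0$, it lies in the closure of $\bigcup_LN_L$. This is the claim. □

### A.3. Proofs of Lemmas 3.3 and 3.4.

PROOF OF LEMMA 3.3. It suffices to prove the lemma under the scaling $q_n(3/4)=q(3/4)$, since the ratio of the two scalings then tends to one. Along a subsequence, $r_n\to\tilde r$ in distribution on $[0,\infty]$. By (1.2), $R_n\to R$. Put $\tilde X=\tilde rR^{1/2}U$ and $\pi(t)=\mathrm P[|\tilde X_1|>t]$.

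For $0<t<\infty$, the probability $\mathrm P[|\tilde X_1|>t\ge|\tilde X_2|]$ equals the $C$-measure of $\{|2v_1-1|>1-\pi(t)\ge|2v_2-1|\}$. It tends to zero as $t\to0$ and as $t\to\infty$. Since $C$ has a positive density, $\pi(0+)$ and $\pi(\infty)$ belong to $\{0,1\}$. As $\pi(q(3/4))=1/2$, we conclude that $0<\tilde r<\infty$ a.s.

Thus $\tilde X$ has copula $C$ and is distributed as $\psi(X)$, with $\psi$ odd, continuous and strictly increasing. We show that $\psi$ is linear. The scaling then forces $\psi=\mathrm{id}$, and the lemma follows.

Suppose first that $\rho=R_{12}\ne0$. Given $X_1=x$, the law of $X_2$ is symmetric about $\rho x$, and that of $\psi(X_2)$ is symmetric about $\rho\psi(x)$. Matching quantiles gives $\psi(\rho x+z)+\psi(\rho x-z)=2\rho\psi(x)$, for all $x,z$ by continuity. Taking $z=0$ shows that the right-hand side is $2\psi(\rho x)$. This is Jensen's equation, so $\psi$ is linear.

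Suppose now that $R=I_k$. For a uniform angle $\Theta$ and $t\ge0$, the beta integral gives

$$\mathrm E|\cos\Theta|^t=\exp\Big\{-\int_0^\infty\frac{1-e^{-tx}}{x(1+e^x)}\,dx\Big\}.$$

The ratio $\mathrm E|\cos\Theta|^t/\mathrm E|\cos\Theta|^{t/2}$ has the same form, with the nonnegative Lévy density $x^{-1}\{(1+e^x)^{-1}-(1+e^{2x})^{-1}\}$. It therefore equals $\mathrm EB_0^t$ for a random variable $B_0>0$, which we take independent of everything else. Put $B=2^{1/2}B_0$. Since $|\sin2\Theta|$ is distributed as $|\cos\Theta|$, the variable $B|Y_1Y_2|^{1/2}$ is distributed as $|Y_1|$ for every spherical pair $(Y_1,Y_2)$.

Apply this to $(X_1,X_2)$ and to $(\psi(X_1),\psi(X_2))$. We obtain a coupling of $\log|X_1|$ and $\log\psi(|X_1|)$ whose difference is $(\alpha(X_1)+\alpha(X_2))/2$, where $\alpha(x)=\log(\psi(x)/x)$. The monotone coupling minimizes the expectation of any nonnegative convex function of the difference [1]. With $\Phi(t)=\log(1+e^{-t})$, this gives

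$$\mathrm E\Phi(\alpha(X_1))\le\mathrm E\Phi\big((\alpha(X_1)+\alpha(X_2))/2\big). \tag{A.5}$$

The left-hand side is finite. Indeed, for $0<x\le1$,

$$x\lesssim\mathrm P[|X_1|\le x,|X_2|\ge1]\le\mathrm P[|\cot\Theta|\le\psi(x)/\psi(1)]\lesssim\psi(x).$$

So $\alpha(x)$ is bounded below by a constant minus $\log^+|x|$, which is integrable by (A2). Strict convexity and (A.5) now give $\alpha(X_1)=\alpha(X_2)$ a.s. Since $p_2>0$, $\alpha$ is constant. □

Put $a_n=\psi_n-\mathrm{id}$, $\delta_n=\sup_{|t|\le L}|a_n(t)|$ and $Z_n^\circ=r_nR^{1/2}U$. By Lemma 3.3, $\delta_n\to0$. We record two expansions for $G\in\mathcal H_L$.

The vectors $Z_n$ and $\psi_n(X)$ have the same margins, so their distribution functions differ by at most $\varepsilon_n$. By (1.3) and Taylor's formula, applied after clipping $X$ to $[-L,L]^k$,

$$\mathrm EG(Z_n)-\mathrm EG(X)=[a_n,G]+O(\varepsilon_n+\delta_n^2). \tag{A.6}$$

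Next, the gradient in $A$ of $\mathrm EG(tAU)$ has entries $t\,\mathrm E[U_m\partial_iG(tAU)]$. It is continuous in $(t,A)$. It is also bounded for $t>0$ and $A$ near $R^{1/2}$, because $\mathrm P[|t(AU)_i|\le L]\lesssim1/t$. Since $r_n\to r$, the first-order term of $\mathrm EG(Z_n)-\mathrm EG(Z_n^\circ)$ is the same as for $r_n=r$, where DQM identifies it. Using (1.2),

$$\mathrm EG(Z_n)-\mathrm EG(Z_n^\circ)=\langle G,S_{R_n-R}\rangle+o(\varepsilon_n)=O(\varepsilon_n). \tag{A.7}$$

The $O$-terms in (A.6) and (A.7) are uniform over families of $G$ with a common $L'$ and bounded derivatives up to order $k$.

PROOF OF LEMMA 3.4. If no $M_L$ exists, there is a sequence with $\varepsilon_n=o(\delta_n)$. For $G\in\mathcal Z_L$ we have $\mathrm EG(Z_n^\circ)=\mathrm EG(X)=0$, so $[a_n,G]=o(\delta_n)$. Every weak limit point of $a_n/\delta_n$ in $L^2(-L,L)$ thus represents $0$. It is linear by Lemma 3.1(i), and zero by the scaling. Therefore

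$$\int_{-L}^La_n\varphi=o(\delta_n)\quad\text{uniformly over $\varphi$ in compact subsets of }L^2(-L,L). \tag{A.8}$$

Let $\rho=R_{12}\ne0$ and $\zeta=(y-\rho x)/(1-\rho^2)^{1/2}$. In the coordinates $(x,\zeta)$, the first two components of $X$ and of $Z_n^\circ$ are spherical, with norm $r_2$. Choose $0<\gamma<L/12$ such that $|\rho|(L+2\gamma)+2\gamma<L$. Take smooth functions $\chi_1,\chi_2\ge0$ such that $\chi_1$ is supported in $(-2\gamma,L+2\gamma)$ and equals one on $[-\gamma,L+\gamma]$, and $\chi_2\not\equiv0$ is supported in $(\gamma,2\gamma)$. Put

$$\chi(x,y)=\chi_1(x)\chi_2(\zeta),\qquad G_\tau=I[x\le\tau]\,\chi.$$

The mean of $G_\tau$ over the circle $r_2=t$ is

$$m_\tau(t)=\frac1{2\pi}\int_{-\infty}^\tau\chi_1(v)\,\frac{\chi_2((t^2-v^2)^{1/2})}{(t^2-v^2)^{1/2}}\,dv,$$

the integrand being zero for $t^2-v^2\le\gamma^2$. This function is supported in $[\gamma,L+4\gamma]$, and its derivatives are bounded uniformly in $\tau$.

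There is a direction in the $(x,\zeta)$-plane along which $|x|=|y|\le r_2/\sqrt2$. Choose a smooth function $\omega$ of the angle, with mean one, supported where $|x|,|y|\le3r_2/4$. The functions $\tilde G_\tau=m_\tau(r_2)\,\omega$ are then uniformly smooth and supported in a fixed compact subset of $(-L,L)^2$. They have the same expectation as $G_\tau$ under the laws of $X$ and of $Z_n^\circ$.

We can couple the first two components of $Z_n$ and $Z_n^\circ$ as $(Y_1,\rho_nY_1+(1-\rho_n^2)^{1/2}Y_2)$ and $(Y_1,\rho Y_1+(1-\rho^2)^{1/2}Y_2)$, with $Y$ spherical and $\rho_n=(R_n)_{12}$. Hence $\mathrm EG_\tau(Z_n)-\mathrm EG_\tau(Z_n^\circ)=O(\varepsilon_n)$. Applying (A.6)–(A.8) to $\tilde G_\tau$ now gives

$$\mathrm EG_\tau(Z_n)=\mathrm EG_\tau(X)+o(\delta_n)\qquad\text{uniformly in }\tau. \tag{A.9}$$

On the other hand,

$$G_\tau(x,y)=\iint\partial_1\partial_2\chi(u,v)\,I[x\le\min(\tau,u),\ y\le v]\,du\,dv,$$

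so $\mathrm EG_\tau(Z_n)=\mathrm EG_\tau(\psi_n(X))+O(\varepsilon_n)$. Take $\tau=\psi_n(t)$ with $0\le t\le L$. For large $n$, on the event $X_1\le t$, both $\chi(X)$ and $\chi(\psi_n(X))$ vanish unless $(X_1,X_2)\in[-L,L]^2$. Taylor's formula and (A.8) yield, uniformly in $t$,

$$\mathrm EG_{\psi_n(t)}(Z_n)=\mathrm E\big[I[X_1\le t]\,\chi(\psi_n(X))\big]+O(\varepsilon_n)=\mathrm EG_t(X)+o(\delta_n).$$

Comparing with (A.9), we get $\mathrm EG_{\psi_n(t)}(X)-\mathrm EG_t(X)=o(\delta_n)$. The derivative of $\tau\mapsto\mathrm EG_\tau(X)$ is bounded away from zero on $[-\gamma,L+\gamma]$. Hence $\sup_{[0,L]}|a_n|=o(\delta_n)$. Since $a_n$ is odd, this is a contradiction. □

### A.4. Proof of Proposition 3.1.

For $G\in\mathcal H_L$, the function $g=G\circ q$ has continuous derivatives $\partial_Sg$ on $[0,1]^k$. Its Bernstein polynomials converge to it uniformly, together with these derivatives. In view of (1.3), and since we may add a constant to $g$, it is enough to make two quantities arbitrarily small with such a $g$. They are $\|\phi_g-\phi^*\|$ and, uniformly over sequences as in Section 3.2,

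$$\Delta:=\limsup_n\varepsilon_n^{-1}\Big|\int g\,d(C_n-C)-(R_n-R)_{jl}\Big|.$$

Note that, up to a constant,

$$\phi_g=G+\sum_i\int I[x_i\le t]\,\frac{D_iG(t)}{f_1(t)}\,dt. \tag{A.10}$$

Also, $\int g\,dC_n=\mathrm EG(X_n)$, where $X_n=\psi_n^{-1}(Z_n)$.

*The case $R\ne I_k$.* Let $G\in\mathcal Z_L$. Denote by $D_i^{(n)}G$ the analogue of $D_iG$ under the law of $Z_n$. Clipping $X_n$ and expanding $G$ around $Z_n$ gives

$$|\mathrm EG(X_n)-\mathrm EG(Z_n)|\le\delta_n\sum_i\|D_i^{(n)}G\|_{L^1}+O(\delta_n^2).$$

We claim that $D_i^{(n)}G\to D_iG$ in $L^1$. Let $c$ be the density of $U_1$. For $t>0$ and a matrix $A$ with unit rows, consider the function

$$v\mapsto t^{-1}c(v/t)\,\mathrm E[\partial_iG(tAU)\mid t(AU)_i=v].$$

By Scheffé's lemma and dominated convergence, it is a bounded continuous $L^1$-valued function of $(t,A)$. Its expectations at $(r_n,R_n^{1/2})$ and at $(r,R^{1/2})$ are $D_i^{(n)}G$ and $D_iG$. The claim thus follows from Lemma 3.3.

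Now $\mathrm EG(Z_n^\circ)=\mathrm EG(X)=0$ and $\langle\phi^*,S_H\rangle=H_{jl}$. By (A.7) and Lemma 3.4,

$$\Delta\lesssim\|G-\phi^*\|+M_L\sum_i\|D_iG\|_{L^1},$$

with a constant independent of $G$ and $L$. Lemma 3.2 and (A.10) complete this case.

*The case $R=I_k$.* By Proposition 2.1(ii), we can approximate $\phi^*$ by $G\in C_c^\infty$ odd in $x_j$ and in $x_l$. Then $D_iG=0$ for all $i$, so $\phi_g=G$. Put $Q(R,z)=\mathrm P[R^{1/2}U\le z]$. We have

$$\mathrm EG(X_n)=(-1)^k\int\partial_1\cdots\partial_kG(t)\;\mathrm EQ(R_n,\psi_n(t)/r_n)\,dt.$$

By sign symmetry, this expression vanishes when $R_n$ is replaced by $I_k$.

The quantity $Q(R,z)$ is the measure of an intersection of $k$ spherical caps, with centers determined by the rows of $R^{1/2}$. Rotating a cap by an angle $\varepsilon$ changes it by a set of measure at most $\varepsilon/\pi$. So $Q$ is Lipschitz in $R$ near $I_k$, uniformly in $z$. Moreover, $Q$ is $C^1$ near $(I_k,z)$ if $\sum_{i\in S}z_i^2\ne1$ for every $S$, because the boundaries of the caps then meet transversally.

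Take versions with $r_n\to r$ a.s. Lemma 3.3 and dominated convergence give $\mathrm EG(X_n)=\ell(R_n-I_k)+o(|R_n-I_k|)$, for a linear form $\ell$ that does not depend on the sequence. The choice $r_n=r$ and DQM identify $\ell(H)$ as $\langle G,S_H\rangle$. Hence $\Delta\lesssim\|G-\phi^*\|$. □

### A.5. Proofs of Lemma 4.1 and Proposition 4.1.

PROOF OF LEMMA 4.1. For a law $Q$ on $[0,1]^k$ with margins $Q_i$, put $\mathcal T(Q)=\int g(Q_1(v_1),\dots,Q_k(v_k))\,dQ(v)$. By Taylor's formula,

$$\mathcal T(Q)-\mathcal T(C)-\int\phi_g\,dQ=\sum_i\iint\partial_ig(v)\,I[u_i\le v_i]\,d(Q-C)(u)\,d(Q-C)(v)+O\big(|g|_2\max_i\|Q_i-\mathrm{id}\|_\infty^2\big).$$

If $Q$ is the empirical law of the $F(X^{(m)})$ in half $b$, then $\mathcal T(Q)=\int g\,d\hat C_b$. The double integral is a degenerate V-statistic with bounded kernel, and (i) follows.

If $Q$ is the law of $F(X)$ under $\mathrm P_t$, then $\mathcal T(Q)=\int g\,dC_t$ and the right-hand side is $O(t^2|g|_2)$. Also,

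$$\int\phi_g\,d\mathrm P_t=2\int\phi_g\sqrt p\,(\sqrt{p_t}-\sqrt p)+\int\phi_g(\sqrt{p_t}-\sqrt p)^2,$$

which gives (iii).

For fixed $g$, the value of $\phi_g^{\hat C_b}$ at the $m$th rank vector differs from $\phi_g^C(F(X^{(m)}))$ by $O(|g|_2n^{-1/2})$ in $L^2$. The error in (ii) therefore has $L^1$ norm $O(|g|_2|\tilde g|_2n^{-1/2})$ for fixed $g,\tilde g$. This error is bilinear in $(g,\tilde g)$. Summing over the $O(\log^{2k}n)$ pairs of monomials proves (ii). □

PROOF OF PROPOSITION 4.1. Fix a half $b$ and drop it from the notation. Put $\rho_n=1+n^{1/2}\|\hat C-C\|_\infty$, which is $O_{\rm P}(1)$. With probability tending to one, $C$ belongs to the set defining $B$, and then

$$\Big|\int\hat g\,dC-\theta(C)\Big|\le n^{-1/2}\rho_nB(\hat g). \tag{A.11}$$

(i) The constant $g\equiv\theta(C)$ has $\hat\sigma(g)=0$ and, by (1.2), $B(g)\le2\pi\rho_n$. By Lemma 4.1(ii), both $B(\hat g)$ and $\|\phi_{\hat g}\|$ are therefore $O_{\rm P}(1)$, uniformly in $C$. Conditionally on half $b$, apply Lemma 4.1(i) and Chebyshev's inequality to the other half, noting that $|\hat g|_2\le\log^3n$. Together with (A.11), this proves (i).

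(ii) The polynomial $g$ of Proposition 3.1 eventually belongs to $\mathcal G_n$. With probability tending to one, it satisfies $B(g)\le\delta\rho_n$. Since $\delta$ is arbitrary, the definition of $\hat g$ and Lemma 4.1(ii) give

$$\|\phi_{\hat g}\|+2kB(\hat g)\le\|\phi^*\|+o_{\rm P}(1). \tag{A.12}$$

Take a path of Section 2 with score $s\ne0$, and let $t=n^{-1/3}$. With probability tending to one, both $C$ and $C_t$ belong to the set defining $B$. Since $(k+1)/2<k$ and $n^{-1/2}=o(t)$, inequality (A.1) then yields

$$\Big|\int\hat g\,d(C_t-C)-tH_{jl}\Big|\le kt\|s\|B(\hat g).$$

By Lemma 4.1(iii),

$$|\langle\phi_{\hat g}-\phi^*,s\rangle|\le k\|s\|B(\hat g)+o_{\rm P}(1).$$

Since $\|\phi_{\hat g}\|$ and $B(\hat g)$ are $O_{\rm P}(1)$, this extends by density to $s=\phi^*\ne0$. Thus

$$\langle\phi_{\hat g},\phi^*\rangle\ge\|\phi^*\|^2-k\|\phi^*\|B(\hat g)-o_{\rm P}(1). \tag{A.13}$$

The Cauchy–Schwarz inequality gives $\|\phi_{\hat g}\|+kB(\hat g)\ge\|\phi^*\|-o_{\rm P}(1)$. Comparing with (A.12), we find $B(\hat g)=o_{\rm P}(1)$. Then (A.12) and (A.13) give $\|\phi_{\hat g}-\phi^*\|=o_{\rm P}(1)$.

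The bias (A.11) is thus $o_{\rm P}(n^{-1/2})$. Conditionally on half $b$, the average of $\phi_{\hat g}-\phi^*$ over the other half is also $o_{\rm P}(n^{-1/2})$. Lemma 4.1(i) now gives the stated expansion.

Finally, consider an arbitrary DQM path in the model. Proposition 3.1, Lemma 4.1(iii) and (A.1) show that $\theta(C_t)-\theta(C)=t\langle\phi^*,s\rangle+o(t)$. Regularity follows from Le Cam's third lemma.

(iii) This follows from Lemma 4.1(ii) and $\|\phi_{\hat g}-\phi^*\|=o_{\rm P}(1)$. □

### A.6. Proof of Proposition 4.2.

(i) Take $(j,l)=(1,2)$ and $\rho=R_{12}$. The influence function of Pearson's correlation is

$$\phi^P=\{xy-\rho(x^2+y^2)/2\}/\mathrm EX_1^2,\qquad\|\phi^P\|^2=(1+\kappa)(1-\rho^2)^2.$$

We have $\mathrm E[\phi^P\mid r]=0$. Since $\mathrm E[X_2\mid X_1]=\rho X_1$, and symmetrically, we also have $\mathrm E[\partial_i\phi^P\mid X_i]=0$ for all $i$. Integration by parts then gives $\langle\phi^P,s\rangle=H_{12}$ for every score (2.1). So $\phi^*$ is the projection of $\phi^P$ onto $T$. The inequality follows, with equality if and only if $\phi^P\in T$.

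If $X$ is Gaussian, the $S_H$ and the scores of linear $a_i\in\mathcal A$ span all centered quadratic forms. Thus equality holds.

Conversely, let $\phi^P\in T$. It suffices to show that $f_2$ is Gaussian, because one margin determines an elliptical law with given $R$.

Suppose that $\rho=0$. Condition a score (2.1) on $(X_1,X_2)$ and take the part that is odd in both variables. The result is $H_{12}K_2(r_2)xy/r_2^2$. Hence $K_2(t)$ is proportional to $t^2$, and $f_2$ is Gaussian.

Suppose that $\rho\ne0$. Write $\phi^P=S_H+s$ with $s\in T_0$. By Lemma 3.1(ii), $s$ has a global representation $(a_i)$. The functions $\mathrm E[s\mid X_i=\cdot\,]=\mathrm E[\phi^P\mid X_i=\cdot\,]$ coincide for $i=1,2$. Step 1 of Section A.2 then gives $a_1=a_2=:a$, so (A.3) applies.

Put $z=y-\rho x$ and $\tau(t^2)=\int_t^\infty vf_2(v)\,dv/f_2(t)$. The contribution of $\phi^P$ to $\tilde s$ is a positive multiple of $xz$, and that of $-S_H$ is $2H_{12}x\,\partial_y\log p_2$. Hence, for some $c>0$,

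$$a(\rho x+z)+a(\rho x-z)-2\rho a(x)+2H_{12}x=c\,x\,\tau\Big(x^2+\frac{z^2}{1-\rho^2}\Big). \tag{A.14}$$

The operator $\partial_z(\partial_x^2-\rho^2\partial_z^2)$ annihilates the left-hand side. With $\zeta=z/(1-\rho^2)^{1/2}$ and $c'=\rho^2/(1-\rho^2)$, we obtain, in the sense of distributions away from the origin,

$$x\zeta\{2(x^2-c'\zeta^2)\tau'''+3(1-c')\tau''\}=0.$$

Since $x^2-c'\zeta^2$ is not constant on circles, $\tau'''=0$. Lemma 2.1(i) implies $\tau(u)=O(u)$, so $\tau(u)=\tau_0+\tau_1u$.

Differentiating (A.14) twice in $z$ now gives $a''(t)=c\tau_1t/(\rho(1-\rho^2))$. At $z=0$, the coefficients of $x^3$ on the two sides of (A.14) are then $-c\tau_1/3$ and $c\tau_1$. Hence $\tau_1=0$. So $\int_t^\infty vf_2(v)\,dv=\tau_0f_2(t)$, and $f_2$ is Gaussian.

(ii) Take $R=I_k$ and the power-exponential generator. Then $\mathcal J=k(k+2\eta)$ ([10], (2.3)), so $\|\phi^*\|^2=(k+2)/(k+2\eta)$, which tends to zero as $\eta\to\infty$.

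By Hoeffding's projection and sign symmetry, the asymptotic variance of $\sin(\pi\hat\tau_{jl}/2)$ is

$$\pi^2\,\mathrm E\Big[\mathrm P\big[|X_j'|<|X_j|,\ |X_l'|<|X_l|\ \big|\ X\big]^2\Big],$$

where $X'$ is an independent copy of $X$. As $\eta\to\infty$, the law of $X$ converges in total variation to the uniform law on the unit ball, for which this quantity is positive. □

## REFERENCES

[1] Cambanis, S., Simons, G. and Stout, W. (1976). Inequalities for $Ek(X,Y)$ when the marginals are fixed. *Z. Wahrsch. Verw. Gebiete* **36** 285–294.

[2] Chen, X., Fan, Y. and Tsyrennikov, V. (2006). Efficient estimation of semiparametric multivariate copula models. *J. Amer. Statist. Assoc.* **101** 1228–1240.

[3] Chernoff, H. and Savage, I. R. (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. *Ann. Math. Statist.* **29** 972–994.

[4] Derumigny, A. and Fermanian, J.-D. (2022). Identifiability and estimation of meta-elliptical copula generators. *J. Multivariate Anal.* **190** 104962.

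[5] Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* **22** 238–270.

[6] Fang, H.-B., Fang, K.-T. and Kotz, S. (2002). The meta-elliptical distributions with given marginals. *J. Multivariate Anal.* **82** 1–16.

[7] Genest, C., Favre, A.-C., Béliveau, J. and Jacques, C. (2007). Metaelliptical copulas and their use in frequency analysis of multivariate hydrological data. *Water Resour. Res.* **43** W09401.

[8] Genest, C. and Werker, B. J. M. (2002). Conditions for the asymptotic semiparametric efficiency of an omnibus estimator of dependence parameters in copula models. In *Distributions with Given Marginals and Statistical Modelling* 103–112. Kluwer, Dordrecht.

[9] Hallin, M., Oja, H. and Paindaveine, D. (2006). Semiparametrically efficient rank-based inference for shape. II. Optimal R-estimation of shape. *Ann. Statist.* **34** 2757–2789.

[10] Hallin, M. and Paindaveine, D. (2006). Semiparametrically efficient rank-based inference for shape. I. Optimal rank-based tests for sphericity. *Ann. Statist.* **34** 2707–2756.

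[11] Han, F. and Liu, H. (2017). Statistical analysis of latent generalized correlation matrix estimation in transelliptical distribution. *Bernoulli* **23** 23–57.

[12] Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* **49** 3206–3227.

[13] Hoff, P. D., Niu, X. and Wellner, J. A. (2014). Information bounds for Gaussian copulas. *Bernoulli* **20** 604–622.

[14] Klaassen, C. A. J. and Susyanto, N. (2015). Semiparametrically efficient estimation of constrained Euclidean parameters. arXiv:1508.03416.

[15] Klaassen, C. A. J. and Wellner, J. A. (1997). Efficient estimation in the bivariate normal copula model: normal margins are least favourable. *Bernoulli* **3** 55–77.

[16] Lindskog, F., McNeil, A. and Schmock, U. (2003). Kendall's tau for elliptical distributions. In *Credit Risk* 149–156. Physica, Heidelberg.

[17] Paindaveine, D. (2006). A Chernoff–Savage result for shape: on the non-admissibility of pseudo-Gaussian methods. *J. Multivariate Anal.* **97** 2206–2220.

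[18] Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.* **14** 1139–1151.

[19] Segers, J., van den Akker, R. and Werker, B. J. M. (2014). Semiparametric Gaussian copula models: geometry and efficient rank-based estimation. *Ann. Statist.* **42** 1911–1940.

[20] van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press.

[21] Wegkamp, M. and Zhao, Y. (2016). Adaptive estimation of the copula correlation matrix for semiparametric elliptical copulas. *Bernoulli* **22** 1184–1226.
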